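\documentclass[12pt,british]{amsart}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of Reppekus' theorem]{A short proof of Reppekus' theorem on attracting Fatou components of type $\CC\times(\CC^{*})^{d-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

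\begin{abstract}
J.~Reppekus described a family of one-resonant automorphisms of $\CC^d$ with any prescribed number of attracting basins biholomorphic to $\CC\times(\CC^*)^{d-1}$, and classified their stable orbits under a Brjuno condition. We give a short proof of this theorem under the original hypotheses. The basins and their uniformisation come from a single estimate in a moving chart. The classification rests on one small divisor count, which is included. We also recover the periodic cycles, and show that the basins are Fatou components even when the Brjuno condition fails.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The \emph{Fatou set} of a holomorphic map $F$ is the largest open set on which its iterates are defined and locally form a normal family. Its connected components are the \emph{Fatou components}. A periodic Fatou component is \emph{attracting} if the iterates converge on it to a point, and it is then \emph{non-recurrent} if that point lies on its boundary.

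F.~Bracci, J.~Raissy and B.~Stens{\o}nes \cite{BRS} found automorphisms of $\CC^d$ with an attracting Fatou component biholomorphic to $\CC\times(\CC^*)^{d-1}$, starting from the local basins of F.~Bracci and D.~Zaitsev \cite{BZ}. J.~Reppekus \cite{Rep} extended their construction to several components and to periodic cycles, and determined all stable orbits near the fixed point.

The germs in question are
\begin{equation}\label{eq:F}
F(z)=\Lambda z\Bigl(1-\frac{(z^1\cdots z^d)^k}{kd}\Bigr)+O(\norm z^l),\qquad \Lambda=\diag(\lambda_1,\dots,\lambda_d),
\end{equation}
with $d\ge2$, $k\ge1$ and an integer $l>2kd+1$. The multipliers have modulus one and are \emph{one-resonant} of index $\one=(1,\dots,1)$: for $\alpha\in\NN^d$, the relation $\lambda^\alpha=\lambda_j$ holds exactly when $\alpha\in e_j+\NN\one$. In particular $\lambda_1\cdots\lambda_d=1$.

We give new proofs of the two main results of \cite{Rep}:

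\begin{thm}[Reppekus]\label{thm:main}
Every germ $F$ of the form \eqref{eq:F} has $k$ disjoint, non-empty, completely invariant open sets $\Omega_0,\dots,\Omega_{k-1}$, on which $F^n\to0$ locally uniformly, with the following properties.
\begin{enumerate}
\item Suppose that $\{\lambda_1,\dots,\lambda_d\}\setminus\{\lambda_j\}$ satisfies the Brjuno condition for every $j$ (Definition~\ref{def:Brjuno}). Then:
\begin{enumerate}
\item each $\Omega_h$ is a union of Fatou components;
\item there are invariant hypersurfaces $D_1,\dots,D_d$, tangent at $0$ to the coordinate hyperplanes, on which $F$ is conjugate to a rotation;
\item every orbit that eventually stays in a sufficiently small neighbourhood of $0$ lies in some $\Omega_h$ or in some $D_j$.
\end{enumerate}
\item If $F\in\Aut(\CC^d)$, there are biholomorphisms $\phi_h\colon\Omega_h\to\CC\times(\CC^*)^{d-1}$ that conjugate $F$ to
\[
(\zeta^1,\dots,\zeta^d)\mapsto(\zeta^1+1,\zeta^2,\dots,\zeta^d).
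\]
Automorphisms of the form \eqref{eq:F} exist for all admissible $\Lambda$ and $l$.
\end{enumerate}
\end{thm}

\begin{thm}[Reppekus]\label{thm:periodic}
Let $p$ divide $k$. There is $G\in\Aut(\CC^d)$ such that $G^p$ has the form \eqref{eq:F} and $G(\Omega_h)=\Omega_{h+k/p}$, with indices modulo $k$. The sets $\Omega_h\cong\CC\times(\CC^*)^{d-1}$ are non-recurrent Fatou components of $G$ attracted to $0$, and form $k/p$ cycles of period $p$.
\end{thm}

The argument is shorter than that of \cite{Rep} for two reasons.

First, we define the basins by the behaviour of their orbits, and follow the $n$-th iterate in an explicit chart depending on $n$. In these charts $F$ is the identity up to a summable error. One contraction argument then shows that the basins are open and non-empty and that the limit chart is bijective. This replaces the local basin theorem of \cite{BZ}, the Fatou coordinate and its injectivity from \cite{BRS}, and the construction of the remaining coordinates, with the study of their Jacobian and image, in \cite[Section~4]{Rep}.

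Second, we simplify the tail of $F$ only modulo $(z^1\cdots z^d)^k$, where no resonant terms survive. One linearisation and one explicit correction take the place of the iterated elimination theorem of \cite[Section~2]{Rep}.

Several ingredients have a history. For $k=1$, our definition of the basin is a characterisation proved in \cite[Section~5]{BRS}. The limit chart is essentially the one in \cite{Rep}. Lemma~\ref{lem:lin} is a case of L.~Stolovitch's linearisation on monomial ideals \cite[Theorem~2.1]{Sto}, which extends work of J.~P\"oschel \cite{Poe}. We prove it by the counting argument of Siegel and Brjuno \cite{Sie,Brj}, written in the customary language of trees (cf.\ \cite{CF}). Estimates like those of Lemma~\ref{lem:stable} occur in the flower theorems \cite{LR,Mor} for germs tangent to the identity. Under a stronger, Diophantine, condition, M.~Chatal and L.~Stolovitch \cite{CS} recently obtained sectorial normal forms for a larger class of one-resonant germs.

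The same tools settle a point left open in \cite[Section~3]{Rep} (see also \cite{Rep2}). To our knowledge this supplement is new. It is not needed for Theorems~\ref{thm:main} and~\ref{thm:periodic}.

\begin{thm}\label{thm:noBrjuno}
Part (1a) of Theorem~\ref{thm:main} holds without the Brjuno condition.
\end{thm}

\subsection*{Outline}

Section~\ref{sec:basins} constructs the basins and proves the second part of Theorem~\ref{thm:main}. Section~\ref{sec:elim} simplifies the tail of $F$, and Section~\ref{sec:stable} deduces the first part. Theorems~\ref{thm:periodic} and~\ref{thm:noBrjuno} are proved in Sections~\ref{sec:periodic} and~\ref{sec:noBrjuno}. Apart from textbook facts, we quote only the jet interpolation theorem, which supplies the global examples just as in \cite{BRS,Rep}.

\subsection*{Conventions}

Throughout, $m:=kd\ge2$ and $\norm\cdot$ is the maximum norm. We write $z=(z^1,\dots,z^d)$ and
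\[
u:=\pi(z):=z^1\cdots z^d,\qquad U:=u^{-k}.
\]
The orbit of $z$ is $z_n:=F^n(z)$, and $u_n,U_n$ are the values of $u,U$ at $z_n$. For $\alpha\in\NN^d$, where $0\in\NN$, the sum and the least of the entries are $|\alpha|$ and $\min\alpha$. Fractional powers are principal values.

A germ is represented by an injective holomorphic map $F\colon D\to\CC^d$ on an open neighbourhood $D$ of $0$, with $D=\CC^d$ for an automorphism. A set $E$ is \emph{completely invariant} if $F^{-1}(E)=E$. Then $F(E)=E\cap F(D)$, so $F(E)=E$ holds near $0$ for a germ and globally for an automorphism.

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\section{Basins of attraction}\label{sec:basins}

In this section we define the basins and uniformise them. The Brjuno condition plays no role here.

\subsection{Balanced orbits}

For $C\ge1$ consider the cone
\[
K_C:=\{z\in(\CC^*)^d\mid |z^i|\le C|z^j|\text{ for all }i,j\}.
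\]

\begin{defn}
A sequence is \emph{balanced} if it converges to $0$ and eventually stays in some $K_C$. Let $\Omega$ be the set of points with balanced orbit, and for $h=0,\dots,k-1$ let
\[
\Omega_h:=\{z\in\Omega\mid n^{1/k}u_n\to e^{2\pi ih/k}\}.
\]
\end{defn}

By definition, the sets $\Omega_h$ are disjoint, completely invariant, and do not contain $0$.

\begin{rem}\label{rem:invariance}
In a cone we have $\norm z^2=o(|z^j|)$ as $z\to0$. Hence every germ fixing $0$ with invertible diagonal linear part preserves balanced sequences.
\end{rem}

In $K_C$, all $|z^j|$ are comparable to $|U|^{-1/m}$. Since $l-1\ge2m+1$, as $z\to0$ in $K_C$ we have
\begin{equation}\label{eq:zstep}
z_1^j=\lambda_jz^j\Bigl(1-\frac1{mU}\Bigr)\bigl(1+O(|U|^{-2-1/m})\bigr).
\end{equation}
Taking the product over $j$ and raising it to the power $-k$ gives
\begin{equation}\label{eq:Ustep}
U_1=U+1+\frac cU+O(|U|^{-1-1/m}),\qquad c:=\frac{m+1}{2m}.
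\end{equation}

\begin{lem}\label{lem:orbits}
We have $\Omega=\Omega_0\cup\dots\cup\Omega_{k-1}$, and $U_n=n+O(\log n)$ for each $z\in\Omega$.
\end{lem}

\begin{proof}
By \eqref{eq:Ustep}, $U_{n+1}-U_n\to1$, so $U_n/n\to1$. Then \eqref{eq:Ustep} gives $U_{n+1}-U_n=1+O(1/n)$, and the estimate follows. The sequence $n^{1/k}u_n$ has $k$-th powers tending to $1$ and quotients of consecutive terms tending to $1$. So it converges to a $k$-th root of unity.
\end{proof}

\subsection{Geometry of the basins}

Fix $h$, and put $X:=\CC\times(\CC^*)^{d-1}$, $t_n:=n+c\log n$ and
\[
S:=\{z\in(\CC^*)^d\mid |\arg(e^{-2\pi ih/k}u)|<\pi/(2k)\}.
\]
Our chart at time $n\ge1$ is
\[
Q_n(z):=\bigl(U-t_n,\ \lambda_2^{-n}U^{1/m}z^2,\ \dots,\ \lambda_d^{-n}U^{1/m}z^d\bigr).
\]
It maps $S$ biholomorphically onto $\{\zeta\in X\mid\Re\zeta^1>-t_n\}$, with inverse
\begin{equation}\label{eq:P}
P_n(\zeta)=(\zeta^1+t_n)^{-1/m}\,\Lambda^n\Bigl(\frac{e^{2\pi ih/k}}{\zeta^2\cdots\zeta^d},\zeta^2,\dots,\zeta^d\Bigr).
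\end{equation}

\begin{lem}\label{lem:step}
Fix $C\ge1$. For large $n$, uniformly in $z\in K_C\cap S$ with $|U-n|\le C\log n$, we have $F(z)\in S$ and
\[
Q_{n+1}(F(z))=Q_n(z)+O(n^{-1-1/m}).
\]
\end{lem}

\begin{proof}
As $\arg U\to0$ and $u_1/u\to1$, we have $F(z)\in S$. By \eqref{eq:Ustep}, the first components differ by
\[
c\bigl(1/U-\log(1+1/n)\bigr)+O(n^{-1-1/m}),
\]
and the first term is $O(n^{-2}\log n)$. Also by \eqref{eq:Ustep}, $(U_1/U)^{1/m}=1+1/(mU)+O(n^{-2})$. With \eqref{eq:zstep} this gives
\[
U_1^{1/m}z_1^j=\lambda_jU^{1/m}z^j\bigl(1+O(n^{-2})\bigr).
\]
This settles the other components, because $U^{1/m}z^j$ is bounded on $K_C\cap S$.
\end{proof}

\begin{prop}\label{prop:basin}
The set $\Omega_h$ is open and non-empty, and $\norm{F^n}=O(n^{-1/m})$ locally uniformly on it. The limit
\[
\Phi:=\lim_{n\to\infty}Q_n\circ F^n\colon\Omega_h\to X
\]
is holomorphic and injective, and satisfies
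\begin{equation}\label{eq:conj}
\Phi\circ F=(\Phi^1+1,\lambda_2\Phi^2,\dots,\lambda_d\Phi^d).
\end{equation}
If $F\in\Aut(\CC^d)$, then $\Phi(\Omega_h)=X$.
\end{prop}

\begin{proof}
For $z\in\Omega_h$, Lemmas~\ref{lem:orbits} and~\ref{lem:step} show that $Q_n(z_n)$ is eventually defined and has summable increments. The limit lies in $X$, since $|U|^{1/m}|z^j|$ is bounded away from $0$ in a cone. Comparing $Q_n(z_{n+1})$ with $Q_{n+1}(z_{n+1})$ gives \eqref{eq:conj}, as $t_{n+1}-t_n\to1$.

Now fix any $x\in X$. Write $B_r:=\{\norm{\zeta-x}<r\}$ and choose $\rho>0$ with $\overline{B_{3\rho}}\subset X$. By \eqref{eq:P}, Lemma~\ref{lem:step} applies on $P_n(B_{3\rho})$, with $C$ independent of $n$. So for all large $N$, the maps $G_n:=Q_{n+1}\circ F\circ P_n$ satisfy
\[
\delta_N:=\sum_{n\ge N}\sup_{B_{3\rho}}\norm{G_n-\id}<\rho .
\]
For such $N$, the compositions
\[
G_{n-1}\circ\dots\circ G_N=Q_n\circ F^{n-N}\circ P_N
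\]
map $B_{2\rho}$ into $B_{3\rho}$. They converge uniformly on $B_{2\rho}$ to a holomorphic map $\Gamma_N$ with $\norm{\Gamma_N-\id}\le\delta_N$. By Cauchy's estimate, $\Gamma_N-\id$ has Lipschitz constant at most $\delta_N/\rho<1$ on $\overline{B_\rho}$. Hence $\Gamma_N$ is injective on $B_\rho$. It also takes the value $x$ there, at the fixed point of the contraction $\zeta\mapsto x+\zeta-\Gamma_N(\zeta)$ from $\overline{B_\rho}$ into $B_\rho$.

We have $F^{n-N}(P_N(B_\rho))\subset P_n(B_{3\rho})$ for all $n\ge N$, so \eqref{eq:P} shows that $P_N(B_\rho)\subset\Omega_h$. Thus $\Omega_h$ is non-empty and contains the open set
\[
W_N:=F^{-N}(P_N(B_\rho)).
\]
On $W_N$ we have $\norm{F^n}=O(n^{-1/m})$ uniformly, and $\Phi=\Gamma_N\circ Q_N\circ F^N$ is holomorphic and injective.

By the definition of $\Phi$, each point of $\Phi^{-1}(x)$ lies in $W_N$ for all large $N$. As $x$ was arbitrary, $\Omega_h$ is open, the bound on $F^n$ is locally uniform, and $\Phi$ is holomorphic and injective on $\Omega_h$. If $F$ is an automorphism, then $Q_N(F^N(W_N))$ is all of $B_\rho$, so $x\in\Phi(W_N)$.
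\end{proof}

For an automorphism $F$, choose logarithms of $\lambda_2,\dots,\lambda_d$. By \eqref{eq:conj}, the biholomorphism
\[
\phi_h:=\bigl(\Phi^1,\ e^{-\Phi^1\log\lambda_2}\Phi^2,\ \dots,\ e^{-\Phi^1\log\lambda_d}\Phi^d\bigr)\colon\Omega_h\to X
\]
conjugates $F$ to the required translation. The existence statement, and with it the second part of Theorem~\ref{thm:main}, follows from jet interpolation:

\begin{thm}[{\cite{Wei}, \cite[Corollary~2.2]{For}}]\label{thm:jet}
Let $d\ge2$ and $l\in\NN$. Every germ of a biholomorphism of $\CC^d$ fixing $0$ agrees up to $O(\norm z^l)$ with an automorphism of $\CC^d$.
\end{thm}

\section{Elimination of terms}\label{sec:elim}

Near the coordinate hyperplanes, the tail in \eqref{eq:F} can dominate the resonant term. In this section we use the Brjuno condition to find coordinates in which it does not.

\begin{defn}\label{def:Brjuno}
For $q\ge2$, let $\omega_j(q)$ be the least of $1$ and the numbers $|\lambda^\alpha-\lambda_i|$ with $i\ne j$, $\alpha\in\NN^d$, $\alpha_j=0$ and $2\le|\alpha|\le q$. The set $\{\lambda_1,\dots,\lambda_d\}\setminus\{\lambda_j\}$ satisfies the \emph{Brjuno condition} if $\sum_{\nu\ge1}2^{-\nu}\log(1/\omega_j(2^\nu))<\infty$.
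\end{defn}

We assume this for every $j$, and set
\[
\omega(q):=\min\{|\lambda^\gamma-1|\mid\gamma\in\ZZ^d\setminus\ZZ\one,\ \norm\gamma\le q\}\qquad\text{for }q\ge1.
\]
For such $\gamma$, let $\gamma_j$ be its least entry, take $i\ne j$, and put $\alpha:=\gamma-\gamma_j\one+e_i$. Then $\alpha_j=0$, $2\le|\alpha|\le2dq$ and $|\lambda^\gamma-1|=|\lambda^\alpha-\lambda_i|$. Hence $\omega(q)\ge\min_j\omega_j(2dq)$, and
\begin{equation}\label{eq:Brjuno}
\beta:=\sum_{\nu\ge0}2^{-\nu}\log\frac2{\omega(2^\nu)}<\infty .
\end{equation}
The terms are non-negative and $\omega$ is non-increasing, so in particular $1/\omega(q)\le e^{2\beta q}$.

We write $f\equiv g$ if every component of $f-g$ is divisible by $u^k$. This implies $\varphi\circ f\equiv\varphi\circ g$ for holomorphic $\varphi$. The monomials of degree greater than $m$ that are not divisible by $u^k$ are those with exponent in
\[
A:=\{\alpha\in\NN^d\mid|\alpha|>m,\ \min\alpha<k\}.
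\]
For $\alpha\in A$, neither $\alpha$ nor any $\alpha-e_j$ lies in $\ZZ\one$.

\begin{lem}\label{lem:lin}
There is a holomorphic germ $H(z)=z+O(\norm z^{m+2})$ with $F\circ H\equiv H\circ\Lambda$.
\end{lem}

\begin{proof}
Write $F=\Lambda+f$. The components of $f$ have the form
\[
f^j(z)=\sum_{s>m}\ \sum_{i_1,\dots,i_s}f^j_{i_1\dots i_s}z^{i_1}\cdots z^{i_s},\qquad|f^j_{i_1\dots i_s}|\le C^s,
\]
for some $C\ge1$. For $H(z)=z+\sum_{\alpha\in A}H_\alpha z^\alpha$, the congruence means
\begin{equation}\label{eq:rec}
(\lambda^\alpha-\lambda_j)H^j_\alpha=\text{the coefficient of $z^\alpha$ in }f^j\circ H\qquad(\alpha\in A,\ 1\le j\le d).
\end{equation}
This determines $H$ by recursion on $|\alpha|$. It has no terms of degree $m+1$, since those of $f$ are divisible by $u^k$. It remains to bound $H_\alpha^j$ exponentially in $n:=|\alpha|$.

Unfolding \eqref{eq:rec} expresses $H^j_\alpha$ as a sum over distinct planar rooted trees with $n$ leaves and a label $j(v)\in\{1,\dots,d\}$ at each vertex $v$. Let $\alpha(v)$ be the sum of $e_{j(w)}$ over the leaves $w$ below $v$. Each inner vertex $v$ has children $v_1,\dots,v_s$ with $s>m$, satisfies $\alpha(v)\in A$, and contributes the factor
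\[
f^{j(v)}_{j(v_1)\dots j(v_s)}\big/\bigl(\lambda^{\alpha(v)}-\lambda_{j(v)}\bigr).
\]
Such a tree has fewer than $n$ inner vertices. So there are at most $(4d)^{2n}$ labelled trees, and in each the product of the numerators has modulus at most $C^{2n}$. With $\varepsilon_v:=|\lambda^{\alpha(v)}-\lambda_{j(v)}|$, it therefore suffices to show, for each tree,
\begin{equation}\label{eq:divisors}
\sum_{v\text{ inner}}\log(1/\varepsilon_v)\le4m\beta n .
\end{equation}

Call an inner vertex $v$ \emph{$q$-small} if $\varepsilon_v<\omega(q)/2$. In that case $|\alpha(v)|\ge\norm{\alpha(v)-e_{j(v)}}>q$, so more than $q$ leaves lie below $v$. Give $v$ the \emph{colour} $(j(v),\min\alpha(v))$; there are $m$ possible colours. Suppose $v'$ lies strictly below $v$, and both are $q$-small of the same colour. Then $\gamma:=\alpha(v)-\alpha(v')$ is non-zero, and it is not in $\ZZ\one$ because the minima agree. As
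\[
|\lambda^\gamma-1|\le\varepsilon_v+\varepsilon_{v'}<\omega(q),
\]
we get $|\gamma|>q$. So more than $q$ leaves lie below $v$ but not below $v'$.

The $q$-small vertices of one colour, ordered by descent, form a forest. To each of them with at most one child in this forest, assign the leaves of the tree that lie below it but not below that child. These sets are disjoint and have more than $q$ elements, so there are at most $n/q$ such vertices. In a forest, the vertices with several children are no more numerous than those with none. Hence the tree has at most $2mn/q$ vertices that are $q$-small.

Finally, for each inner vertex $v$ let $\nu\ge0$ be least such that $v$ is not $2^\nu$-small. Then $1/\varepsilon_v\le2/\omega(2^\nu)$. Each value of $\nu$ occurs at most $4mn2^{-\nu}$ times: this is trivial for $\nu=0$, and otherwise follows from the count with $q=2^{\nu-1}$. Now \eqref{eq:Brjuno} gives \eqref{eq:divisors}.
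\end{proof}

\begin{prop}\label{prop:tail}
After a holomorphic change of coordinates tangent to the identity, $F$ takes the form
\begin{equation}\label{eq:tail}
z_1^j=\lambda_jz^j\exp\Bigl(-\frac{u^k}m\bigl(1+O(\norm z)\bigr)\Bigr),\qquad j=1,\dots,d.
\end{equation}
\end{prop}

\begin{proof}
Replace $F$ by $H^{-1}\circ F\circ H$. Then $F\equiv\Lambda$, and the terms of degree at most $m+1$ are unchanged. In particular $z^j$ divides the $j$-th component, so
\[
z_1^j=\lambda_jz^j\exp\bigl(-u^k/m+b_j(z)\bigr)
\]
with a convergent series $b_j=\sum_{|\alpha|>m}b_{j,\alpha}z^\alpha$. Put
\[
a_j(z):=\sum_{\alpha\in A}\frac{b_{j,\alpha}}{1-\lambda^\alpha}z^\alpha,\qquad w^j:=z^je^{a_j(z)} .
\]
The series converges near $0$, since $|1-\lambda^\alpha|^{-1}\le e^{2\beta|\alpha|}$. We have
\[
w^j\circ F=\lambda_jw^j\exp(-u^k/m+g_j),\qquad g_j:=b_j+a_j\circ F-a_j .
\]
Here $g_j\equiv b_j+a_j\circ\Lambda-a_j\equiv0$, and $g_j$ has only terms of degree greater than $m$. Thus $g_j=O(|u|^k\norm z)$. Since $u^k=\pi(w)^k(1+O(\norm w))$, the coordinates $w$ are as required.
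\end{proof}

\section{Classification of stable orbits}\label{sec:stable}

We now show that stable orbits of \eqref{eq:tail} off the coordinate hyperplanes are balanced, and complete the proof of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:stable}
For each $C>0$ there is $r>0$ with the following property. A sequence $(z_n)$ is balanced if for all large $n$ it satisfies $z_n\in(\CC^*)^d$, $\norm{z_n}<r$ and
\begin{equation}\label{eq:seq}
z_{n+1}^j=\lambda_jz_n^j\exp\Bigl(-\frac{1+\eta_n^j}{mU_n}\Bigr),\qquad|\eta_n^j|\le C\norm{z_n},\qquad j=1,\dots,d.
\end{equation}
\end{lem}

\begin{proof}
Let $\eta_n$ be the mean of $\eta_n^1,\dots,\eta_n^d$. For $r<1$ we have $|1/U_n|\le\norm{z_n}$, so \eqref{eq:seq} gives
\begin{equation}\label{eq:Useq}
U_{n+1}=U_n\exp\bigl((1+\eta_n)/U_n\bigr)=U_n+1+O(\norm{z_n}),
\end{equation}
with a constant depending only on $C$. If $r$ is small, then eventually $|U_n/n-1|\le1/5$ and $|\eta_n^j|\le1/5$, and therefore
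\[
\Re\frac{1+\eta_n^j}{U_n}\ge\frac1{2n}.
\]
By \eqref{eq:seq}, this implies $\norm{z_n}=O(n^{-1/(2m)})$. Using \eqref{eq:seq} once more, the increments of $\log|z_n^i/z_n^j|$ are $O(\norm{z_n}/n)$, and hence summable. So all quotients $|z_n^i/z_n^j|$ are bounded.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
In the coordinates of Proposition~\ref{prop:tail}, take a small polydisc $\Delta=\{\norm z<r\}$ and let $D_j:=\Delta\cap\{z^j=0\}$. On $D_j$ we have $F=\Lambda$, which proves (b).

Consider an orbit that eventually stays in $\Delta$. If it meets some $D_j$, then it is contained in $D_j$, because $F$ is injective and $F(D_j)=D_j$. Otherwise it is balanced by Lemma~\ref{lem:stable}, and by Remark~\ref{rem:invariance} it is so in the original coordinates too. By Lemma~\ref{lem:orbits} it lies in some $\Omega_h$. This proves (c).

By Proposition~\ref{prop:basin}, $\Omega_h$ is an open subset of the Fatou set. Let $V$ be a Fatou component meeting it. By normality and the identity principle, $F^n\to0$ locally uniformly on $V$. Hence $0\notin V$, since $d(F^n)_0=\Lambda^n$ does not tend to $0$. No other point of any $D_j$ is attracted to $0$, so (c) gives $V\subset\Omega$. As $V$ is connected and the basins are open and disjoint, $V\subset\Omega_h$. This proves (a).
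\end{proof}

\section{Periodic cycles}\label{sec:periodic}

In this section we obtain the cycles from the uniqueness of roots of jets.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Choose $\Lambda$ as in the first part of Theorem~\ref{thm:main}. Almost every $(\lambda_2,\dots,\lambda_d)\in(S^1)^{d-1}$ is Diophantine and gives such a choice. Fix $l>2m+1$ and compute with jets modulo $O(\norm z^l)$.

Let $T(z):=z(1-u^k/m)$. There is exactly one jet $R$ tangent to the identity with $R^p=T$. Indeed, for $s\ge2$ the part of degree $s$ of $R^p$ is $p$ times that of $R$, plus an expression in the parts of lower degree.

Choose a diagonal matrix $M$ with $M^p=\Lambda$ and $\det M=e^{2\pi i/p}$, which is possible as $\det\Lambda=1$. Since $p$ divides $k$, the map $M$ preserves $u^k$ and commutes with $T$. By uniqueness it commutes with $R$, so $(MR)^p=\Lambda T$. Theorem~\ref{thm:jet} provides $G\in\Aut(\CC^d)$ with jet $MR$, and then $F:=G^p$ has the form \eqref{eq:F}.

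For $z\in\Omega_h$, the $F$-orbit of $G^{\pm1}(z)$ is $(G^{\pm1}(z_n))_n$. By Remark~\ref{rem:invariance} it is balanced, and $\pi(G^{\pm1}(z_n))/u_n\to e^{\pm2\pi i/p}$. Hence $G(\Omega_h)=\Omega_{h+k/p}$.

By Theorem~\ref{thm:main}, $\Omega_h\cong\CC\times(\CC^*)^{d-1}$ is a Fatou component of $F$ with $0$ on its boundary. On it $G^n\to0$ locally uniformly, and the Fatou set of $G$ is contained in that of $F$. So $\Omega_h$ is a Fatou component of $G$ as well.
\end{proof}

\section{Fatou components without the Brjuno condition}\label{sec:noBrjuno}

In this last section $F$ is any germ of the form \eqref{eq:F}. We show that a polynomial rate of convergence characterises the basins, and that such a rate spreads through a Fatou component. The second step is in the spirit of the plurisubharmonic method of \cite{ABP}.

\begin{lem}\label{lem:rate}
If $z\ne0$ and $\norm{z_n}=O(n^{-\epsilon})$ for some $\epsilon>0$, then $z\in\Omega$.
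\end{lem}

\begin{proof}
Choose an integer $L\ge l$ with $\epsilon(L-1)\ge6$. By the Poincar\'e--Dulac procedure, a polynomial change of coordinates $\id+O(\norm z^l)$ removes all non-resonant terms of degree less than $L$. By one-resonance, the orbit then satisfies
\[
z_{n+1}^j=\lambda_jz_n^j\bigl(1-u_n^k/m+O(|u_n|^{k+1})\bigr)+O(\norm{z_n}^L)
\]
for large $n$. We have $z_n\ne0$ by injectivity, and $\norm{z_{n+1}}/\norm{z_n}=1+O(|u_n|^k+n^{-6})$. As $z_n\to0$, the series $\sum|u_n|^k$ diverges. So $|u_n|^k\ge n^{-2}$ for infinitely many $n$.

Let $n$ be a large index with this property. Then $\norm{z_n}\ge|z_n^j|\ge|u_n|^k\ge n^{-2}$, so
\[
\norm{z_n}^L=O(n^{-6})=O\bigl(|z_n^j|\,|u_n|^k\norm{z_n}\bigr).
\]
Thus \eqref{eq:seq} holds at this index, with $C$ independent of $n$. By \eqref{eq:Useq} we get $|U_{n+1}|\le n^2+2\le(n+1)^2$, so $n+1$ has the property too. By induction, \eqref{eq:seq} holds for all large $n$. Lemma~\ref{lem:stable} and Remark~\ref{rem:invariance} now give $z\in\Omega$.
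\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noBrjuno}]
Let $V$ be a Fatou component meeting $\Omega_h$. As in Section~\ref{sec:stable}, $F^n\to0$ locally uniformly on $V$, we have $0\notin V$, and it suffices to prove $V\subset\Omega$. Let $V'\subset V$ be the open set of points near which $\norm{F^n}=O(n^{-\epsilon})$ uniformly, for some $\epsilon>0$ depending on the point. It is non-empty by Proposition~\ref{prop:basin}.

Let $a\in V'$ and $\{\norm{z-a}\le R\}\subset V$, and put $M_n(t):=\max_{\norm{z-a}\le t}\norm{F^n(z)}$. Hadamard's three circles theorem, applied on the complex lines through $a$, gives
\[
M_n(t)\le M_n(r)^\theta M_n(R)^{1-\theta},\qquad\theta=\frac{\log(R/t)}{\log(R/r)},\qquad0<r<t<R.
\]
Here $M_n(R)$ is bounded, and $M_n(r)=O(n^{-\epsilon})$ for small $r$. Hence $\{\norm{z-a}<R\}\subset V'$. It follows that $V'$ is closed in $V$, so $V'=V$. By Lemma~\ref{lem:rate}, $V\subset\Omega$.
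\end{proof}

\end{document}
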